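\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Integration over Stiefel supermanifolds using distributions and zonal polynomials}
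\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pizzetti formula for the supersphere is extended to all orthosymplectic Stiefel supermanifolds, up to and including the supergroup $OSp(m|2n)$, with no restriction on the superdimension. The resulting series is identified with a closed integral formula. We also prove that orthogonality of harmonics of different degree determines this integral, without any assumption of invariance.
\end{abstract}

\noindent\textbf{MSC 2020 :} 58C50, 17B10, 33C55\\
\textbf{Keywords :} Pizzetti formula, superspace, Stiefel supermanifold, orthosymplectic supergroup, Weingarten function

\section{Introduction}

Harmonic analysis on the superspace $\mR^{m|2n}$ is governed by a Laplace operator $\Delta_1$ and by the superdimension $M=m-2n$. De Bie and Sommen \cite{DS} defined the integral of a polynomial over the supersphere by inserting these into the classical formula of Pizzetti:
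\begin{equation}\label{sphere}
\int_{SS}f=\sum_{k=0}^\infty\frac{2\pi^{M/2}}{4^k\,k!\,\Gamma(k+M/2)}(\Delta_1^kf)(0).
\end{equation}
Coulembier, De Bie and Sommen \cite{CDS} proved two theorems on this functional, for $m\neq0$ and every $M$. Their Theorem 8 identifies it with the Berezin integral against a Dirac distribution, which gives a closed formula. Their Theorem 12 shows that, up to a constant, it is the only $SO(m)\times Sp(2n)$-invariant integration over the supersphere for which harmonics of different degree are orthogonal.

Our purpose is to extend both theorems from a single unit vector to orthonormal frames of any size, and to remove the invariance hypothesis from the second. The frames with $p$ even and $2q$ odd vectors form the Stiefel supermanifold
\[
\St=OSp(m|2n)/OSp(m-p|2n-2q),\qquad 0\le p\le m,\quad 0\le q\le n.
\]
The two ends of this family are the supersphere, $(p,q)=(1,0)$, and the supergroup, $(p,q)=(m,n)$.

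We first recall what is known. Coulembier \cite{C} showed that (\ref{sphere}) is also characterized by $\mathfrak{osp}(m|2n)$-invariance. Guzm\'an Ad\'an and Sommen \cite{GS1} extended the distributional method to general domains and surfaces in superspace. Pizzetti formulae for ordinary Stiefel manifolds are due to Coulembier and Kieburg \cite{CK}, see also \cite{GS2}; in the real case the expansion in zonal polynomials goes back to James \cite{J}. Moments on the ordinary compact groups are given by the Weingarten calculus \cite{CS,CM}. For $OSp(m|2n)$, Coulembier and Zhang \cite{CZ} wrote the invariant integral as an explicit Berezin integral, and mention integrals of monomials as a possible application. On the unitary side there are character expansions for $U(m|n)$ \cite{LWGW} and volumes of complex Stiefel supermanifolds \cite{V}. To our knowledge no Pizzetti formula was available for a general orthosymplectic Stiefel supermanifold, and no Weingarten formula for $OSp(m|2n)$.

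This leads to three questions, which we answer for all $m,n,p,q$:
\begin{itemize}
\item \textbf{Q1}: which Pizzetti series and which closed formula give the integral over $\St$?
\item \textbf{Q2}: what is the lowest degree in which this integral is non-zero?
\item \textbf{Q3}: does orthogonality of harmonics alone determine the integral?
\end{itemize}
The answer to \textbf{Q1} is the formula
\[
\int_{\St}f=\sum_{\lambda_{p+1}\le q}\ \lim_{z\to M}\frac{Z_{\lambda^0}(z)}{Z_\lambda(z)}\ \frac{\bigl(C_\lambda(\Delta_1,\Delta_2,\ldots)f\bigr)(0)}{2^{|\lambda|}\,|\lambda|!},
\]
where $\lambda$ runs over partitions, $C_\lambda$ is the zonal polynomial, the $\Delta_j$ are higher Laplace operators, $\lambda^0=(n^p,q^{m-p})$ and
\begin{equation}\label{Z}
Z_\lambda(z)=\prod_{(i,j)\in\lambda}(z+2j-i-1).
\end{equation}

The idea is as follows. One cannot simply put $M$ for the dimension in the classical formula, because $Z_\lambda(M)$ may vanish, and to high order. We therefore use a generic dimension $z$ in the coefficients while keeping the superspace fixed. The resulting functional violates the equations of $\St$ by a multiple of $z-M$. The order of its pole at $z=M$ is bounded independently of the degree, so its leading coefficient satisfies the equations exactly. For \textbf{Q3} we use polynomials on two complementary isotropic subspaces. These are all harmonic, and their orthogonality forces invariance under one element of $\mathfrak{osp}(m|2n)$, which generates the rest as an ideal.

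Section 2 fixes notation and states the results we quote. Section 3 constructs the integral by means of distributions. Section 4 proves the Pizzetti formula (theorem \ref{main}) and settles \textbf{Q1} and \textbf{Q2}. Section 5 gives a positive answer to \textbf{Q3} (theorem \ref{unique}).

\section{Preliminaries}

Scalars are complex and all tensor operations follow the Koszul sign rule. We write $J$ for the block diagonal matrix, of any even size, with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $V=\mC^{m|2n}$ and $W=\mC^{p|2q}$, with standard bases $v_i$ and $w_a$. They carry even supersymmetric forms $g$ and $h$, both with matrix $\mathrm{diag}(1,J)$. The algebra $\cP=\Sym(V\otimes W)=\bigoplus_d\cP_d$ is generated by the entries $X_{ia}=v_i\otimes w_a$ of
\[
X=\begin{pmatrix}A&\beta\\ \gamma&D\end{pmatrix}.
\]
The blocks $A$ ($m\times p$) and $D$ ($2n\times2q$) are bosonic, while $\beta$ ($m\times2q$) and $\gamma$ ($2n\times p$) are fermionic.

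For $u\in V^{\otimes d}$ and $w\in W^{\otimes d}$, let $[u,w]$ be the image of $u\otimes w$ under $V^{\otimes d}\otimes W^{\otimes d}\cong(V\otimes W)^{\otimes d}\to\cP_d$. This identifies $\cP_d$ with the coinvariants for the diagonal action of the symmetric group $\fS_d$. The Lie superalgebra $\fg=\mathfrak{osp}(V)=\fg_0\oplus\fg_1$ and the group $G_0=O(m,\mC)\times Sp(2n,\mC)$ act on $\cP$ through $u$, and $\mathfrak{gl}(W)$ acts through $w$.

The tensor $\omega=\sum(g^{-1})_{ij}v_i\otimes v_j$ is invariant and supersymmetric. Contracting its first factor with a vector $v$ on the left returns $v$, and $g(\omega)=M$. The inner products of the columns of $X$ are the invariant polynomials $S_{ab}=[\omega,w_a\otimes w_b]$. The equations of $\St$ are $S_{ab}=h_{ab}$, and $\cI$ denotes the ideal generated by the $S_{ab}-h_{ab}$. In terms of
\[
P=1+\gamma^TJ\gamma,\qquad Q=1+J\beta^T\beta,\qquad \Xi=A^T\beta-\gamma^TJD,
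\]
these equations read
\begin{equation}\label{eqs}
A^TA=P,\qquad J^{-1}D^TJD=Q,\qquad \Xi=0.
\end{equation}

\begin{definition}
An integration over $\St$ is a linear functional $T$ on $\cP$ with $T(\cI)=0$. It is invariant if it is fixed by $G_0$ and $T\circ L=0$ for all $L\in\fg$.
\end{definition}

Once $T\circ\fg=0$, invariance under $G_0$ only has to be checked for one reflection in $O(m)$, and for nothing if $m=0$.

For a supersymmetric bilinear form $\phi$ on $W$, even or odd, let $\Delta^\phi$ be the homogeneous second order operator with constant coefficients such that $\Delta^\phi[u,w]=2g(u)\phi(w)$ on $\cP_2$. These operators commute with $G_0$ and supercommute with $\fg$.

\begin{definition}
The space $\cH_k$ of harmonics of degree $k$ consists of the elements of $\cP_k$ annihilated by every $\Delta^\phi$.
\end{definition}

If $u$ is traceless, meaning that contraction of any two of its factors with $g$ gives zero, then $[u,w]$ is harmonic.

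Let $B_k$ be the vector space whose basis is the set of perfect matchings of $\{1,\ldots,2k\}$, with the bilinear form $(\cdot,\cdot)$ making this basis orthonormal. The union of two matchings $\pi,\sigma$ consists of $\ell=\ell(\pi,\sigma)$ loops. Their sizes $2\rho_1\ge\cdots\ge2\rho_\ell$ define a partition $\rho(\pi,\sigma)$ of $k$. We use the following facts, see \cite[VII.2]{Mac} and \cite{CM}.

\begin{lemma}\label{match}
The $\fS_{2k}$-module $B_k$ is the sum of the irreducible modules labelled by $2\lambda=(2\lambda_1,2\lambda_2,\ldots)$, $\lambda\vdash k$, each occurring once. Let $e_\lambda$ be the corresponding projections. The operator $K_z$ with $(\pi,K_z\sigma)=z^{\ell(\pi,\sigma)}$ equals $\sum_\lambda Z_\lambda(z)e_\lambda$. As a polynomial in the power sums $t_1,t_2,\ldots$, the zonal polynomial is
\[
C_\lambda(t_1,t_2,\ldots)=\frac1{(2k-1)!!}\sum_{\pi,\sigma}(\pi,e_\lambda\sigma)\,t_{\rho(\pi,\sigma)},\qquad t_\rho=t_{\rho_1}\cdots t_{\rho_\ell}.
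\]
\end{lemma}

The normalization is such that $\sum_{\lambda\vdash k}C_\lambda=t_1^k$. We also need the duality of Berele--Regev and Sergeev \cite{BR,S}. Let $E_\mu$ be the central idempotent of $\mC\fS_d$ belonging to $\mu\vdash d$, and $\mu'$ the transposed partition.

\begin{lemma}\label{duality}
The space $E_\mu W^{\otimes d}$ is non-zero if and only if $\mu_{p+1}\le2q$. It is then a sum of copies of the simple $\mathfrak{gl}(W)$-module with highest weight
\[
\bigl(\mu_1,\ldots,\mu_p\,\big|\,\max(\mu_1'-p,0),\ldots,\max(\mu'_{2q}-p,0)\bigr).
\]
Different $\mu$ give different weights.
\end{lemma}

Hence the spaces $\cP^\mu=[V^{\otimes d},E_\mu W^{\otimes d}]$ are the $\mathfrak{gl}(W)$-isotypic components of $\cP_d$.

For a matching $\pi$, let $g_\pi:V^{\otimes2k}\to\mC$ contract with $g$ the factors paired by $\pi$, and define $h_\pi$ likewise. Let $y$ be an even element of $\Lambda\otimes V\otimes W$, with $\Lambda$ an auxiliary Grassmann algebra. An operator $F$ with constant coefficients is determined by its symbol $(Fe^y)(0)$, and symbols of even operators multiply. Since $y^{\otimes2k}$ is symmetric, $(g_\pi\otimes h_\sigma)(y^{\otimes2k})$ is a product over the loops of $\pi\cup\sigma$, each factor depending only on the size of the loop. We define $\Delta_j$ as the operator whose symbol is the factor of a loop of size $2j$. In matrix notation this symbol is $\str\bigl((y^*y)^j\bigr)$, with $y^*$ the adjoint of $y:W\to V$.

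Carrying out the contractions with $g$ first shows that $\Delta_j$ is a polynomial in the $\Delta^\phi$. In particular $\Delta_1=\Delta^h$. For $q=0$, $\Delta_j$ is the trace of the $j$-th power of the $p\times p$ matrix with entries
\[
\sum_i\partial_{A_{ia}}\partial_{A_{ib}}-\sum_{i,l}J_{il}\,\partial_{\gamma_{ia}}\partial_{\gamma_{lb}}.
\]

The Gaussian functional $\cG(f)=(e^{\Delta_1/2}f)(0)$ vanishes in odd degree, and in even degree it is given by Wick's formula
\begin{equation}\label{wick}
\cG[u,w]=\sum_\pi g_\pi(u)h_\pi(w).
\end{equation}
It is $G_0$-invariant and factorizes over the four blocks of $X$. On $A$ it is the expectation for independent standard normal entries. It takes the value $1$ on every product of distinct pairs $\beta_{i,2b-1}\beta_{i,2b}$ and $\gamma_{2j-1,a}\gamma_{2j,a}$. We normalize the Berezin integral $\int_B$ over $\beta,\gamma$ so that the product of all these pairs has integral $1$.

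\section{Integration over Stiefel supermanifolds}

\subsection{The standard integration}

We use the compact form of the symplectic group. Put
\[
\mH^{n\times q}=\{D\in\mC^{2n\times2q}\mid\overline D=J^{-1}DJ\},\qquad E=\mR^{m\times p}\times\mH^{n\times q}.
\]
On $\mH^{n\times q}$ the Hermitian adjoint is $D^\dagger=J^{-1}D^TJ$. The entries of $A$ and $D$ form a basis of the complex valued linear functions on $E$. So $\cP$ consists of the polynomial functions on $E$ with values in the Grassmann algebra of $\beta,\gamma$, and $\fg$ acts on smooth functions by first order operators. The compact manifold
\[
\Sigma=\{(\xi,\eta)\in E\mid\xi^T\xi=1,\ \eta^\dagger\eta=1\}
\]
has an invariant probability measure $d\xi\,d\eta$.

Let $U$ be the space of pairs consisting of a real symmetric $p\times p$ matrix and a Hermitian element of $\mH^{q\times q}$. With suitably normalized Lebesgue measures, polar coordinates for matrices (see \cite[Ch. XVI]{FK}) take the form
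\begin{gather}
\int_EF\,dA\,dD=\int_{P',Q'>0}(\cM F)(P',Q')\,dP'dQ',\label{polar}\\
(\cM F)(P',Q')=(\det P')^{\frac{m-p-1}2}(\det Q')^{n-q+\frac12}\int_\Sigma F(\xi P'^{1/2},\eta Q'^{1/2})\,d\xi\,d\eta.\nonumber
\end{gather}
Here $\det Q'$ is the determinant of a complex $2q\times2q$ matrix.

The pair $(P-1,Q-1)$ is a nilpotent element of the complexification of $U$. As in \cite{CDS}, a function or distribution with a nilpotent term in its argument is defined by its finite Taylor expansion. For the odd equations we use $\delta(\Xi)=\prod_{a\le p,\,b\le q}\Xi_{a,2b-1}\Xi_{a,2b}$.

\begin{definition}\label{defint}
For a superfunction $f$ which is smooth near $\Sigma$, we put
\[
\int_{\St}f=\int_EdA\,dD\int_B\delta(A^TA-P,\,D^\dagger D-Q)\,\delta(\Xi)\,f,
\]
where the first factor is the Dirac distribution on $U$.
\end{definition}

\begin{theorem}[Closed formula]\label{closed}
One has
\[
\int_{\St}f=\int_\Sigma d\xi\,d\eta\int_B(\det P)^{\frac{m-p-1}2}(\det Q)^{n-q+\frac12}\,\bigl[\delta(\Xi)f\bigr]_{A=\xi P^{1/2},\ D=\eta Q^{1/2}}.
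\]
Restricted to $\cP$, this is an invariant integration over $\St$.
\end{theorem}

\begin{proof}
Put $F=\delta(\Xi)f$ and $s(X)=(A^TA-P,D^\dagger D-Q)$. Let $\varphi$ be a smooth function on $U$ supported near $0$. We apply (\ref{polar}) and integrate by parts, which moves the Taylor expansion from $\varphi$ to $\cM F$:
\[
\int_E\varphi(s(X))F\,dA\,dD=\int_U\varphi(P',Q')\,(\cM F)(P+P',Q+Q')\,dP'dQ'.
\]
Letting $\varphi$ tend to $\delta$ and applying $\int_B$ gives the formula.

The substitution $A=\xi P^{1/2}$, $D=\eta Q^{1/2}$ solves the first two equations in (\ref{eqs}), because $P^T=P$ and $Q^TJ=JQ$. Every entry of $\Xi$ annihilates $\delta(\Xi)$. Hence the integral vanishes on $\cI$.

The components of $s(X)$ and $\Xi$ are linear combinations of the $S_{ab}-h_{ab}$. By the chain rule, every $L\in\fg$ therefore annihilates $\varphi(s(X))\delta(\Xi)$. The linear vector field $L$ has divergence zero, since its supertrace on $V\otimes W$ is zero. So $\int_E\int_B\varphi(s(X))\delta(\Xi)Lf=0$, and in the limit $\int_{\St}Lf=0$. Finally, a real reflection in $O(m)$ preserves $s(X)$, $\Xi$ and $dA$, and multiplies $\int_B$ by $(-1)^{2q}=1$.
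\end{proof}

\subsection{Other invariant integrations}

The next statement is the algebraic form of the uniqueness of invariant Berezin integrals, see \cite{AH} for smooth homogeneous supermanifolds and \cite{SZ} for supergroups. We give a proof because our functionals are only defined on polynomials.

\begin{proposition}\label{dimone}
The space of invariant integrations over $\St$ has dimension at most one.
\end{proposition}

\begin{proof}
Let $\cO=\cP/\cI$ and let $\cN$ be the nilpotent ideal generated by the entries of $\beta,\gamma$. Then $\cO/\cN=\mC[Y]$, where $Y$ is the smooth variety $A^TA=1$, $D^TJD=J$. By Witt's theorem $G_0$ acts transitively on $Y$.

Let $\cE$ be the free $\mC[Y]$-module on the entries of $\beta,\gamma$, modulo the $2pq$ entries of $\Xi$. These relations are independent at every point, since $A$ has rank $p$. So $\cE$ is the module of sections of an equivariant vector bundle of rank $\nu=2mq+2np-2pq$. There are equivariant surjections $\bigwedge^k\cE\to\cN^k/\cN^{k+1}$, and in particular $\cN^{\nu+1}=0$.

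An element $L\in\fg_1$ defines $\overline L\in\cE^*$ by $\overline L(\theta)=L\theta\bmod\cN$ for the odd entries $\theta$ of $X$. This is well defined because $L\Xi=0$. The map $\cN^{k+1}/\cN^{k+2}\to\cN^k/\cN^{k+1}$ given by $L$ is induced by contraction with $\overline L$.

Consider the point of $Y$ where $A$ and $D$ are identity matrices padded with zero rows. It identifies $W$ with a subspace of $V$. There $\overline L$ vanishes exactly when $LV\subset W^\perp$, that is, when $L\in\mathfrak{osp}(W^\perp)$. Since
\[
2mn-(m-p)(2n-2q)=\nu,
\]
the $\overline L$ span the fibre of $\cE^*$ at this point, and by equivariance at every point. For $k<\nu$ the contraction $\fg_1\otimes\bigwedge^{k+1}\cE\to\bigwedge^k\cE$ is thus onto in every fibre, hence onto. This gives $\cN^k\subset\fg_1\cO+\cN^{k+1}$ for $k<\nu$, and so $\cO=\fg_1\cO+\cN^\nu$.

An invariant integration is therefore determined by the $G_0$-invariant functional it induces on $\bigwedge^\nu\cE$. This is a rational module over a reductive group, so its invariant functionals are dual to its invariant vectors. The latter are invariant sections of a line bundle over a single orbit, and are determined by their value at one point.
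\end{proof}

\section{The Pizzetti formula}

\subsection{Construction of the series}

We call a partition $\lambda$ admissible if $\lambda_{p+1}\le q$. Equivalently, each of its boxes $(i,j)$ satisfies $i\le p$ or $j\le q$. A box is called singular if its factor in (\ref{Z}) vanishes at $z=M$. Recall that $\lambda^0=(n^p,q^{m-p})$.

\begin{lemma}\label{poles}
For admissible $\lambda$ the limit
\[
\kappa_\lambda=\lim_{z\to M}\frac{Z_{\lambda^0}(z)}{Z_\lambda(z)}
\]
is finite. It is non-zero if and only if $\lambda$ contains all singular boxes of $\lambda^0$.
\end{lemma}

\begin{proof}
A singular box has the form $(i,j)=(m+1-2s,n+1-s)$ with $s$ an integer. If $s\le0$ then $i>p$ and $j>q$, so the box is not in $\lambda$. If $s\ge1$ then $i\le m$ and $j\le n$. Now $\lambda^0$ consists of all boxes with $i\le m$, $j\le n$ for which $i\le p$ or $j\le q$. So every singular box of $\lambda$ lies in $\lambda^0$, and both claims follow.
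\end{proof}

For $u\in V^{\otimes2k}$ and $w\in W^{\otimes2k}$ we define elements of $B_k$ by
\[
\bg(u)=\sum_\pi g_\pi(u)\,\pi,\qquad\bh(w)=\sum_\pi h_\pi(w)\,\pi.
\]
The map $\bh$ is $\fS_{2k}$-equivariant, so $e_\lambda\bh(w)=\bh(E_{2\lambda}w)$. By lemma \ref{duality},
\begin{equation}\label{hook}
e_\lambda\bh(w)=0\quad\mbox{unless $\lambda$ is admissible.}
\end{equation}
For $\lambda\vdash k$, let $\cG_\lambda$ be the functional equal to $\cG$ on $\cP^{2\lambda}$ and to zero on every other $\cP^\mu$.

\begin{lemma}\label{zonal}
One has $\cG_\lambda[u,w]=(\bg(u),e_\lambda\bh(w))$ in degree $2k$, and
\[
\cG_\lambda(f)=\frac1{2^kk!}\bigl(C_\lambda(\Delta_1,\Delta_2,\ldots)f\bigr)(0)\qquad\mbox{for all }f\in\cP.
\]
\end{lemma}

\begin{proof}
By (\ref{wick}), $\cG_\lambda[u,w]=\cG[u,E_{2\lambda}w]=(\bg(u),e_\lambda\bh(w))$. Consequently
\[
\cG_\lambda(e^y)=\frac1{(2k)!}\sum_{\pi,\sigma}(\pi,e_\lambda\sigma)\,(g_\pi\otimes h_\sigma)(y^{\otimes2k}).
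\]
By lemma \ref{match} and the definition of the $\Delta_j$, this is $(2k-1)!!/(2k)!=1/(2^kk!)$ times the symbol of $C_\lambda(\Delta_1,\Delta_2,\ldots)$.
\end{proof}

We now put $T_0=\sum\kappa_\lambda\cG_\lambda$, the sum being over admissible $\lambda$. The proof below uses the orthogonality relation for the Weingarten matrix $K_z^{-1}$, a device taken from \cite{CM2}.

\begin{lemma}\label{key}
$T_0$ is an invariant integration over $\St$.
\end{lemma}

\begin{proof}
Invariance is clear from lemma \ref{zonal}, because each $g_\pi$ is invariant. For generic $z$ put $T^z=\sum_\lambda\cG_\lambda/Z_\lambda(z)$. Then
\[
T^z[u,w]=(\bg(u),K_z^{-1}\bh(w)),\qquad T_0=\lim_{z\to M}Z_{\lambda^0}(z)\,T^z.
\]

We define two maps $r,c_z:B_{k+1}\to B_k$. If the matching $\pi$ contains the pair $\{2k+1,2k+2\}$, then $r\pi$ is obtained by deleting this pair and $c_z\pi=z\,r\pi$. Otherwise $r\pi=0$, and $c_z\pi$ is obtained by deleting $2k+1$ and $2k+2$ and pairing their partners. Thus $c_M=c_z+(M-z)r$.

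Let $\sigma^+$ be the matching $\sigma\in B_k$ with the pair $\{2k+1,2k+2\}$ added. Counting loops gives
\[
(\sigma,rK_z\pi)=z^{\ell(\sigma^+,\pi)}=(\sigma,K_zc_z\pi),
\]
so that $c_zK_z^{-1}=K_z^{-1}r$.

Take $f=[u,w]\in\cP_{2k}$ and put $w'=w\otimes w_a\otimes w_b$. Since $\omega$ is even, $fS_{ab}=[u\otimes\omega,w']$. The contraction properties of $\omega$ give $g_\pi(u\otimes\omega)=(\bg(u),c_M\pi)$, and by definition $r\bh(w')=h_{ab}\bh(w)$. Therefore
\begin{align*}
T^z(fS_{ab})&=\bigl(\bg(u),c_MK_z^{-1}\bh(w')\bigr)\\
&=\bigl(\bg(u),K_z^{-1}r\bh(w')\bigr)+(M-z)\bigl(\bg(u),rK_z^{-1}\bh(w')\bigr)\\
&=h_{ab}T^z(f)+(M-z)\bigl(\bg(u),rK_z^{-1}\bh(w')\bigr).
\end{align*}
By (\ref{hook}) and lemma \ref{poles}, the vector $Z_{\lambda^0}(z)K_z^{-1}\bh(w')$ has a finite limit as $z\to M$. Multiplying by $Z_{\lambda^0}(z)$ and passing to the limit, we obtain $T_0(f(S_{ab}-h_{ab}))=0$. For $f$ of odd degree this is trivial.
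\end{proof}

\subsection{Comparison with the standard integration}

Both functionals may vanish on the constant $1$, so another polynomial is needed to compare them. Put
\begin{gather*}
\Theta=\prod_{j\le n,\ a\le p}\gamma_{2j-1,a}\gamma_{2j,a},\\
\Phi_b(A,\beta)=\sum_{\tau\in\fS_m}\mathrm{sgn}(\tau)\,A_{\tau(1)1}\cdots A_{\tau(p)p}\,\beta_{\tau(p+1)b}\cdots\beta_{\tau(m)b},\qquad1\le b\le2q.
\end{gather*}
At $A=\xi_0=\binom{1_p}{0}$ we have $\Phi_b=(m-p)!\,\beta_{p+1,b}\cdots\beta_{mb}$. Let $\Phi$ be the multiple of $\Phi_1\cdots\Phi_{2q}$ for which
\begin{equation}\label{Phi0}
\Phi(\xi_0,\beta)=\prod_{i>p,\ b\le q}\beta_{i,2b-1}\beta_{i,2b}.
\end{equation}
For $R\in GL(m)$ and $R'\in GL(p)$ it satisfies
\begin{equation}\label{cov}
\Phi(RAR',R\beta)=(\det R\,\det R')^{2q}\,\Phi(A,\beta).
\end{equation}

\begin{lemma}\label{test}
One has $\int_{\St}\Theta\Phi=1=T_0(\Theta\Phi)$.
\end{lemma}

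\begin{proof}
We start with the formula of theorem \ref{closed}. The factor $\Theta$ allows us to put $\gamma=0$ in all other factors, so $P=1$, $A=\xi$ and $\Xi=\xi^T\beta$. The product $\delta(\xi^T\beta)\Phi(\xi,\beta)$ is the product of all pairs $\beta_{i,2b-1}\beta_{i,2b}$. This holds for $\xi=\xi_0$ by (\ref{Phi0}), and for every $\xi$ by $O(m)$-invariance. Hence $Q$ may be replaced by $1$, and the integral equals $1$.

Next we show that $\Theta\Phi$ is a highest weight vector for $\mathfrak{gl}(W)$. A simple root vector acts by the derivation which replaces a column of $X$ by the preceding one. There are three cases.
\begin{itemize}
\item If both columns have even index, it annihilates $\Theta$, where an odd variable gets repeated, and each $\Phi_b$, where a column of $A$ gets repeated.
\item If it replaces the first column of $\beta$ by the last column of $A$, it annihilates $\Phi_1$ by antisymmetry and does not affect the other factors.
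\item If both columns have odd index, it acts as $\sum_i\beta_{ib}\partial_{\beta_{i,b+1}}$, which commutes with $GL(m)$. By (\ref{cov}) and the density of the matrices of rank $p$, it suffices to consider $A=\xi_0$. There it annihilates (\ref{Phi0}).
\end{itemize}
The weight of $\Theta\Phi$ is $((2n+2q)^p\,|\,(m-p)^{2q})$. By lemma \ref{duality}, $\Theta\Phi\in\cP^{2\lambda^1}$ with $\lambda^1=((n+q)^p,q^{m-p})$. So $T_0(\Theta\Phi)=\kappa_{\lambda^1}\cG(\Theta\Phi)$.

The boxes of $\lambda^1$ outside $\lambda^0$ are $(i,n+1+l)$ with $i\le p$ and $0\le l<q$, which gives
\begin{equation}\label{kappa1}
\kappa_{\lambda^1}^{-1}=\prod_{i=1}^p\prod_{l=0}^{q-1}(m-i+1+2l).
\end{equation}
On the other hand $\cG(\Theta)=1$. A real matrix $A$ of rank $p$ can be written as $R\xi_0(A^TA)^{1/2}$ with $R\in O(m)$. By (\ref{Phi0}) and (\ref{cov}), applying $\cG$ to $\Phi$ in the variables $\beta$ therefore yields $\det(A^TA)^q$. For a standard normal matrix, $\det(A^TA)$ is distributed as a product of independent $\chi^2$-variables with $m,m-1,\ldots,m-p+1$ degrees of freedom \cite[Theorem 3.2.15]{Mu}. Its $q$-th moment is the right-hand side of (\ref{kappa1}), so $T_0(\Theta\Phi)=1$.
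\end{proof}

We can now answer \textbf{Q1}.

\begin{theorem}[Pizzetti formula]\label{main}
For all $0\le p\le m$, $0\le q\le n$ and all $f\in\cP$, the integral of definition \ref{defint} and theorem \ref{closed} satisfies
\begin{equation}\label{piz}
\int_{\St}f=\sum_{\lambda_{p+1}\le q}\frac{\kappa_\lambda}{2^{|\lambda|}\,|\lambda|!}\bigl(C_\lambda(\Delta_1,\Delta_2,\ldots)f\bigr)(0).
\end{equation}
It is non-zero and spans the space of invariant integrations over $\St$.
\end{theorem}

\begin{proof}
By lemma \ref{zonal} the right-hand side is $T_0(f)$. Both sides are invariant integrations, by theorem \ref{closed} and lemma \ref{key}. By lemma \ref{test} they take the same non-zero value on $\Theta\Phi$. Proposition \ref{dimone} completes the proof.
\end{proof}

\begin{remark}
For $q=0$ the coefficients are
\[
\kappa_\lambda=2^{np-|\lambda|}\prod_{i=1}^p\frac{\Gamma\bigl(\frac{m-i+1}2\bigr)}{\Gamma\bigl(\lambda_i+\frac{M-i+1}2\bigr)}.
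\]
For $n=0$ this gives the classical series of \cite{J}. For $(p,q)=(1,0)$ only $\lambda=(k)$ occurs, and the operator is $\Delta_1^k$. The odd variables of \cite{CDS} are $\sqrt2\,\gamma_{j1}$ and the Laplace operator used there is $-\Delta_1$. Formula (\ref{piz}) then becomes (\ref{sphere}), with $\int_{SS}=2\pi^{m/2}\,\Gamma(m/2)^{-1}(2\pi)^{-n}\int_{\St}$.
\end{remark}

\begin{remark}
If the coefficients of $f$ are entire in $A,D$, its Taylor series converges near $\Sigma$ with all derivatives. So (\ref{piz}) remains valid when summed in order of increasing $|\lambda|$. The choice $f=e^y$ evaluates the orthosymplectic analogue of the Leutwyler--Smilga integral studied in \cite{LWGW}.
\end{remark}

\subsection{Moments and volumes}

Combining theorem \ref{main} with lemma \ref{zonal} gives all moments.

\begin{corollary}[Weingarten formula]
For $u\in V^{\otimes2k}$ and $w\in W^{\otimes2k}$,
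\[
\int_{\St}[u,w]=\sum_{\pi,\sigma}g_\pi(u)\,h_\sigma(w)\sum_{\lambda\vdash k,\ \lambda_{p+1}\le q}\kappa_\lambda\,(\pi,e_\lambda\sigma).
\]
\end{corollary}

For the supergroup $OSp(m|2n)$ one has $\lambda^0=(n^m)$. If $m\ge2$ and $n\ge1$, the partitions with a non-zero coefficient are those which contain the box $(m-1,n)$ but not the box $(m+1,n+1)$.

The answer to \textbf{Q2} involves the defects of the supergroup and of the stabilizer,
\[
d=\min(\lfloor m/2\rfloor,n),\qquad d'=\min(\lfloor(m-p)/2\rfloor,n-q).
\]
The role of the defect in the vanishing of volumes is known from the work of Serganova and Sherman \cite{SS}.

\begin{corollary}
The volume of $\St$ is
\[
\int_{\St}1=Z_{\lambda^0}(M)=\prod_{(i,j)\in\lambda^0}(M+2j-i-1).
\]
It is non-zero if and only if $d'=d$. If $d'<d$, the lowest degree in which $\int_{\St}$ is not identically zero is exactly
\[
2(m-1-2d')(n-d').
\]
For $OSp(m|2n)$ with $m\ge2$ and $n\ge1$, this degree is $2n(m-1)$.
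\end{corollary}

\begin{proof}
The volume is $\kappa_\emptyset$. The box $(m+1-2s,n+1-s)$ lies in $\lambda^0$ exactly when $d'<s\le d$, which proves the second claim.

Let $d'<d$. By lemma \ref{poles}, $\kappa_\lambda\neq0$ if and only if $\lambda$ contains the rectangle $\rho$ with $m-1-2d'$ rows and $n-d'$ columns. So the integral vanishes in degree below $2|\rho|$, and in degree $2|\rho|$ only $\lambda=\rho$ contributes. It remains to show that $C_\rho(\Delta_1,\Delta_2,\ldots)\neq0$.

Take for $y$ the diagonal map $W\to V$ with entries $x_1,\ldots,x_p$ on the even part and $y_1,y_1,\ldots,y_q,y_q$ on the odd part. The symbol of $\Delta_j$ is then $\sum_ax_a^{2j}-2\sum_by_b^{2j}$. Since $\rho$ is admissible, it has at most $p$ rows or at most $q$ columns. In the first case put all $y_b=0$. We obtain the zonal polynomial of $\rho$ in the $p$ variables $x_a^2$, which is non-zero. In the second case put all $x_a=0$. By the duality of Jack polynomials \cite[VI.10]{Mac} we obtain a non-zero multiple of the Jack polynomial of $\rho'$ with parameter $1/2$ in the $q$ variables $-y_b^2$. This is non-zero because $\rho'$ has at most $q$ rows.
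\end{proof}

\section{Orthogonality of harmonics}

We first check that the standard integration has the orthogonality property.

\begin{proposition}\label{orth}
If $H\in\cH_k$ and $f\in\cP_l$ with $l<k$, then $\int_{\St}Hf=0$.
\end{proposition}

\begin{proof}
Derivatives of harmonics are harmonic. By the Leibniz rule, $\Delta^\phi(Hf)$ is therefore a sum of elements of $\cH_{k-1}\cP_{l-1}$ and $\cH_k\cP_{l-2}$. By induction, any product of operators $\Delta^\phi$ maps $Hf$ to a sum of elements of spaces $\cH_{k'}\cP_{l'}$ with $k'>l'\ge0$. These vanish at the origin. As each $\Delta_j$ is a polynomial in the $\Delta^\phi$, every term of (\ref{piz}) is zero.
\end{proof}

For the converse we introduce the space
\[
\cU=\cI+\sum_{k\neq l}\cH_k\cH_l.
\]
It is graded by parity and stable under $\fg$ and $G_0$. We will use decompositions
\begin{equation}\label{split}
V=V_+\oplus V_-\oplus V',
\end{equation}
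where $V_\pm$ are graded isotropic subspaces in duality and their orthogonal complement $V'$ is purely even. Put $\cP^\pm=\Sym(V_\pm\otimes W)$.

\begin{lemma}\label{iso}
One has $\cP^+_k\cP^-_l\subset\cU$ for $k\neq l$. If $F=[u,w]$ with $u\in V'^{\otimes j}$ traceless and $j\ge1$, then $F\,\cP^+\cP^-\subset\cU$.
\end{lemma}

\begin{proof}
All tensors in $V_\pm^{\otimes k}$ and in $u\otimes V_\pm^{\otimes k}$ are traceless. Hence $\cP_k^\pm\subset\cH_k$ and $F\cP_k^\pm\subset\cH_{k+j}$. This gives the first claim. It also shows that $F\cP_k^+\cP_l^-$ is contained in both $\cH_{k+j}\cH_l$ and $\cH_k\cH_{l+j}$. The equalities $k+j=l$ and $k=l+j$ cannot both hold.
\end{proof}

\begin{lemma}\label{lie}
One has $\fg\cP\subset\cU$. If $m$ is odd, there is a reflection $s\in O(m,\mC)$ with $(1-s)\cP\subset\cU$.
\end{lemma}

\begin{proof}
Choose (\ref{split}) with $V'=0$ if $m$ is even, and with $V'=\mC e$, $g(e,e)=1$, if $m$ is odd. In the first case $\cP=\cP^+\cP^-$. In the second case put $x_a=e\otimes w_a$. Then $S_{ab}-x_ax_b\in\cP^+\cP^-$, so $x_ax_b$ is congruent modulo $\cI$ to an element of the algebra $\cP^+\cP^-$. It follows that
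\[
\cP=\cI+\cP^+\cP^-+\sum_ax_a\cP^+\cP^-.
\]
In both cases lemma \ref{iso} gives
\begin{equation}\label{balanced}
\cP=\cU+\sum_k\cP_k^+\cP_k^-.
\end{equation}
If $m$ is odd, the reflection $s$ in $e$ fixes the last sum pointwise, so $(1-s)\cP\subset\cU$.

Let $L_0\in\fg$ act as $\pm1$ on $V_\pm$ and as $0$ on $V'$. It annihilates the last sum in (\ref{balanced}), so $L_0\cP\subset\cU$. The set $\{L\in\fg\mid L\cP\subset\cU\}$ is a $G_0$-stable graded ideal of $\fg$. It contains $L_0$, which is non-zero unless $\fg=0$. For $n\ge1$ the superalgebra $\fg$ is simple, and for $n=0$ it is zero or irreducible under $O(m,\mC)$. Hence the ideal is all of $\fg$.
\end{proof}

\begin{lemma}\label{refl}
If $m\ge2$ is even, there is also a reflection $s$ with $(1-s)\cP\subset\cU$.
\end{lemma}

\begin{proof}
Choose (\ref{split}) with $V'$ a plane, with isotropic basis $e_+,e_-$ and $g(e_+,e_-)=1$. Let $s$ be the reflection exchanging $e_+$ and $e_-$. Let $L_1\in\fg$ multiply $e_\pm$ by $\pm1$ and vanish on $V_+\oplus V_-$. The eigenvectors of $L_1$ in $\cP$ with non-zero eigenvalue lie in $\fg\cP\subset\cU$.

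Consider the tensors
\[
\Psi=e_+\otimes e_-+e_-\otimes e_+,\qquad\Omega=e_+\otimes e_--e_-\otimes e_+.
\]
The kernel of $L_1$ is generated, as an algebra over $\cP^+\cP^-$, by the polynomials $\Psi_{ab}=[\Psi,w_a\otimes w_b]$ and $\Omega_{ab}=[\Omega,w_a\otimes w_b]$. Expanding in the basis $e_\pm$ one finds the identity
\[
\Omega^{12}\Omega^{34}=\Psi^{14}\Psi^{23}-\Psi^{13}\Psi^{24}
\]
in $V'^{\otimes4}$, where superscripts indicate positions. So a product of two $\Omega_{ab}$ is a polynomial in the $\Psi_{ab}$. Moreover $S_{ab}-\Psi_{ab}\in\cP^+\cP^-$, so $\Psi_{ab}\in\cI+\cP^+\cP^-$. Therefore
\[
\cP=\cU+\cP^+\cP^-+\sum_{a,b}\Omega_{ab}\cP^+\cP^-.
\]
The tensor $\Omega$ is traceless, so the last sum lies in $\cU$ by lemma \ref{iso}. Since $s$ fixes $\cP^+\cP^-$ pointwise, the lemma follows.
\end{proof}

These lemmas answer \textbf{Q3}.

\begin{theorem}[Uniqueness]\label{unique}
Let $0\le p\le m$ and $0\le q\le n$, and let $T$ be a linear functional on $\cP$ with $T(\cI)=0$. The following are equivalent:
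\begin{itemize}
\item[(i)] $T(\cH_k\cH_l)=0$ whenever $k\neq l$;
\item[(ii)] $T$ is invariant;
\item[(iii)] $T$ is a constant multiple of $\int_{\St}$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) says that $T(\cU)=0$. By lemmas \ref{lie} and \ref{refl}, $T$ then vanishes on $\fg\cP$ and, if $m\neq0$, is fixed by a reflection. This is (ii). Theorem \ref{main} shows that (ii) implies (iii), and proposition \ref{orth} shows that (iii) implies (i).
\end{proof}

\begin{remark}
For $(p,q)=(1,0)$, the equivalence of (ii) and (iii) is the polynomial version of the result of \cite{C}. The implication from (i) to (iii) shows that the $SO(m)\times Sp(2n)$-invariance in \cite[Theorem 12]{CDS} can be omitted. This includes the superdimensions $M=0,-2,-4,\ldots$, where the Fischer decomposition is not available.
\end{remark}

\end{document}
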